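\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbD}{\mathbb{D}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\iop}{\mathrm{i}}
\newcommand{\eop}{\mathrm{e}}
\newcommand{\rmd}{\mathrm{d}}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title[A Short Proof of Thin Spectra]{A Short Proof of Thin Spectra for Limit-Periodic Dirac Operators}
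\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Eichinger, Fillman, Gwaltney, and Luki\'c that a generic limit-periodic Dirac operator has purely singular continuous Cantor spectrum of zero Lebesgue measure. The same proof shows that the Hausdorff and lower box-counting dimensions vanish generically. A gap at a prescribed energy is opened by an explicit formula, and the spectra of periodic approximants are located with a single test function. No commutation argument, analyticity, or density of states is needed. We also carry out the argument for CMV matrices.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

To a bounded continuous function $\varphi:\bbR\to\bbC$ one associates the Dirac operator
\[
\Lambda_\varphi=\begin{bmatrix}\iop&0\\0&-\iop\end{bmatrix}\frac{\rmd}{\rmd x}
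+\begin{bmatrix}0&\varphi(x)\\ \overline{\varphi(x)}&0\end{bmatrix},
\]
which is self-adjoint on $H^1(\bbR,\bbC^2)\subseteq L^2(\bbR,\bbC^2)$. This is the Lax operator of the defocusing nonlinear Schr\"odinger equation. Inverse spectral methods for almost periodic data usually require a thick spectrum, so it is of interest to know how thin the spectrum typically is.

We write $\LP(\bbR,\bbC)$ for the uniform closure of the set of all continuous periodic functions; its elements are called \emph{limit-periodic}. A property is \emph{generic} if it holds on a set containing a dense $G_\delta$ subset of this complete metric space. A \emph{generalized Cantor set} is a closed, nowhere dense subset of $\bbR$ without isolated points. A bounded set has \emph{zero lower box-counting dimension} if the least number $N(r)$ of sets of diameter $r$ needed to cover it obeys $\liminf_{r\downarrow0}\log N(r)/\log(1/r)=0$. For an unbounded set we require this of every bounded subset, as is done in \cite{EFGL}.

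\begin{theorem}\label{t:dirac}
The following hold for generic $\varphi\in\LP(\bbR,\bbC)$. The operator $\Lambda_\varphi$ has purely singular continuous spectrum, and $\sigma(\Lambda_\varphi)$ is a generalized Cantor set whose Lebesgue measure, Hausdorff dimension, and lower box-counting dimension are all zero.
\end{theorem}

This contains Theorems~1.1 and~1.2 of Eichinger, Fillman, Gwaltney, and Luki\'c \cite{EFGL}, where the statements on dimension are made for a dense set of $\varphi$. The passage from dense to generic is minor, and for Schr\"odinger operators it is already noted in \cite[Remark~1.1]{Avila}. Our purpose is to simplify the proof.

We first describe the earlier arguments. The basic scheme is due to Avila \cite{Avila}, and it was developed further in \cite{DFL,FO,DFG}. Near a given periodic potential, one finds finitely many others whose gaps cover a range of energies. One then concatenates long stretches of them and shows that the resulting operator has exponentially small bands. In \cite{EFGL}, a gap at a given energy is obtained indirectly, from real analyticity and the fact that two noncommuting elliptic matrices generate a semigroup containing a hyperbolic one. Compactness then supplies the finite family. The bands are estimated through a formula for the density of states, which is derived from Weyl theory and the Johnson--Moser function. Fillman, Gradner, and Hendricks \cite{FGH} later found a simpler criterion for opening gaps, whose proof still uses analyticity and the semigroup lemma.

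We keep Avila's concatenation and the compactness step of \cite{EFGL}, and replace the rest by two short computations.

The first opens a gap. If $(w,\overline w)^\top$ is a nonzero periodic solution for $\varphi$ at the energy $\mu$, and $\lambda,\gamma\in\bbR$, then $\eop^{\gamma x}(w,\overline w)^\top$ is an exact solution at the energy $\lambda$ for the periodic data
\[
\varphi+(\lambda-\mu-\iop\gamma)\,\frac{w}{\overline w}.
\]
Since $|w/\overline w|=1$, the size of this perturbation is known exactly. Prescribing a solution and reading off the potential is an idea of von Neumann and Wigner \cite{vNW}. Perturbations locked to the phase of a solution have been used to embed eigenvalues for Dirac operators \cite{KLY,LY}, and first-order arguments with periodic eigenfunctions are a classical way to open gaps \cite{Simon76,Moser}.

The second turns a Bloch solution into a periodic test function by unwinding its phase on an interval of our choice (Lemma~\ref{l:twist}). This is a form of the principle of Kohn \cite{Kohn} and Edwards--Thouless \cite{ET} that localized states do not feel boundary conditions. We use it twice. Unwinding over a whole period produces the nearby energy $\mu$ needed above. Unwinding where the solution is exponentially small shows that the spectrum is thin.

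Finally, a soft argument in the spirit of Simon's Wonderland theorem \cite{Simon95} excludes eigenvalues, and hence also isolated points of the spectrum. It replaces the Gordon lemma and the theorem of Pastur used in \cite{EFGL}. Altogether we need only basic facts about linear differential equations and self-adjoint operators, together with Baire's theorem.

The noncommutation method applies to more models than our formula does, since the formula requires complex-valued data. This requirement is met by CMV matrices, the other class treated in \cite{EFGL}. Let $\bbD$ be the open unit disk. For $\alpha\in\bbD^\bbZ$, put $\rho_n=(1-|\alpha_n|^2)^{1/2}$ and let
\[
\Theta(\alpha_n)=\begin{bmatrix}\overline{\alpha_n}&\rho_n\\ \rho_n&-\alpha_n\end{bmatrix}
\]
act on the coordinates $n,n+1$ of $\ell^2(\bbZ)$. The \emph{extended CMV matrix} is the unitary operator $\calE_\alpha=\calL\calM$, where $\calL$ and $\calM$ are the direct sums of these blocks over even and odd $n$, respectively. Let $\delta(\alpha,\beta)$ be the supremum over $n$ of the Poincar\'e distance between $\alpha_n$ and $\beta_n$. The $\delta$-closure of the periodic sequences is a complete metric space, denoted by $\LP(\bbZ,\bbD)$. The next result contains \cite[Theorems~1.4 and~1.5]{EFGL}.

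\begin{theorem}\label{t:cmv}
The following hold for generic $\alpha\in\LP(\bbZ,\bbD)$. The operator $\calE_\alpha$ has purely singular continuous spectrum, and $\sigma(\calE_\alpha)$ is a Cantor subset of $\partial\bbD$ whose Lebesgue measure, Hausdorff dimension, and lower box-counting dimension are all zero.
\end{theorem}

Section~\ref{s:prep} collects the tools, and Section~\ref{s:proof} proves Theorem~\ref{t:dirac}. The adaptation to Theorem~\ref{t:cmv} is in Section~\ref{s:cmv}.

\section{Preliminaries for Dirac Operators}\label{s:prep}

\subsection{Solutions}
All operator data are bounded and continuous, and all energies are real. We write $\|u\|_J$ for the $L^2$ norm of $u$ on $J$. A \emph{solution at $\lambda$} is a $C^1$ function $u:\bbR\to\bbC^2$ that satisfies the differential equation $\Lambda_\varphi u=\lambda u$, that is,
\begin{equation}\label{e:ode}
u'=\begin{bmatrix}-\iop\lambda&\iop\varphi\\-\iop\overline\varphi&\iop\lambda\end{bmatrix}u.
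\end{equation}
The solutions form a two-dimensional space, and a nonzero solution has no zeros.

The antilinear involution $u\mapsto u^\#=(\overline{u_2},\overline{u_1})^\top$ preserves this space. We call a solution \emph{symmetric} if $u^\#=u$. Equivalently, $u=(w,\overline w)^\top$ with
\begin{equation}\label{e:scalar}
\iop w'+\varphi\overline w=\lambda w.
\end{equation}
If $u$ is any nonzero solution, then $u+u^\#$ and $\iop(u-u^\#)$ are symmetric, and they are not both zero.

\subsection{Floquet Theory}
Fix a period $L$ of $\varphi$, not necessarily the least one. Translation by $L$ acts on the solutions at $\lambda$, and it has determinant one because the matrix in \eqref{e:ode} is traceless. Its trace is the \emph{discriminant} $D_\varphi(\lambda)$. This is continuous in $\lambda$, and it is real because translation commutes with $\#$. By the Cayley--Hamilton theorem, every solution at $\lambda$ obeys
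\begin{equation}\label{e:CH}
u(x+L)+u(x-L)=D_\varphi(\lambda)\,u(x).
\end{equation}

If $|D_\varphi(\lambda)|\le2$, the eigenvalues of translation are unimodular. There is then a \emph{Bloch solution}, by which we mean a nonzero solution with $u(x+L)=\eop^{\iop k}u(x)$ for some $k\in[-\pi,\pi]$. If $|D_\varphi(\lambda)|>2$, there are nonzero solutions $\eop^{\pm\gamma x}p_\pm(x)$ with $\gamma>0$ and $p_\pm$ bounded. Variation of parameters then inverts $\Lambda_\varphi-\lambda$ with a kernel of size $O(\eop^{-\gamma|x-y|})$, so $\lambda\notin\sigma(\Lambda_\varphi)$. We have recovered the textbook fact that \emph{there is a Bloch solution at every point of the spectrum}.

\subsection{Periodic Eigenvalues}
Now let $\Lambda_\varphi$ act on the circle $\bbR/L\bbZ$, with domain $H^1$. It is a bounded symmetric perturbation of $\Lambda_0$, which is diagonalized by Fourier series, so it is self-adjoint with compact resolvent. Its spectrum, denoted by $\Pi_L(\varphi)$, is the discrete set of energies at which there is a nonzero $L$-periodic solution.

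\begin{lemma}\label{l:count}
The set $\Pi_L(\varphi)\cap[-R,R]$ has at most $2+\frac{2L}{\pi}(R+\|\varphi\|_\infty)$ points.
\end{lemma}

\begin{proof}
Let $K=R+\|\varphi\|_\infty$, and let $V$ be the span of the eigenfunctions on the circle with eigenvalues in $[-R,R]$. For $f\in V$ we have $\|f'\|=\|\Lambda_0f\|\le K\|f\|$. By Parseval's identity, a nonzero $f\in V$ must have a nonzero Fourier coefficient at some frequency $2\pi n/L\in[-K,K]$. There are at most $1+LK/\pi$ such frequencies, and the coefficients lie in $\bbC^2$. Hence $\dim V\le2(1+LK/\pi)$.
\end{proof}

\begin{lemma}\label{l:twist}
Let $\varphi$ be $L$-periodic, and let $u$ be a Bloch solution at $\lambda$. For every interval $J\subseteq[0,L]$ of positive length,
\[
\dist(\lambda,\Pi_L(\varphi))\le\frac{\pi}{|J|}\,\frac{\|u\|_J}{\|u\|_{[0,L]}}.
\]
\end{lemma}

\begin{proof}
On $[0,L]$, put $h(x)=k\,|J\cap[0,x]|/|J|$ and $v=\eop^{-\iop h}u$. Then $v(L)=v(0)$, so $v$ is in the domain of the operator on the circle. Almost everywhere,
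\[
|v|=|u|\qquad\text{and}\qquad|(\Lambda_\varphi-\lambda)v|=|h'|\,|u|\le\frac{\pi}{|J|}\chi_J|u|.
\]
By the spectral theorem, $\dist(\lambda,\Pi_L(\varphi))\le\|(\Lambda_\varphi-\lambda)v\|/\|v\|$, and the claim follows.
\end{proof}

\subsection{Absence of Eigenvalues}

\begin{prop}\label{p:noev}
For generic $\varphi\in\LP(\bbR,\bbC)$, the operator $\Lambda_\varphi$ on the line has no eigenvalues.
\end{prop}

\begin{proof}
Let $\calF_n$ be the set of $\varphi\in\LP(\bbR,\bbC)$ that admit a solution $u$ at some $\lambda\in[-n,n]$ with $|u(0)|=1$ and $\|u\|_\bbR\le n$. If $\Lambda_\varphi$ has an eigenvalue, then $\varphi$ lies in some $\calF_n$. It therefore suffices to show that $\calF_n$ is closed and contains no periodic function, since it is then nowhere dense.

Suppose $\varphi_j\in\calF_n$ converge to $\varphi$. Along a subsequence, the corresponding $\lambda_j$ and $u_j(0)$ converge. By continuous dependence in \eqref{e:ode}, the $u_j$ then converge pointwise to a solution for $\varphi$, and Fatou's lemma gives $\varphi\in\calF_n$.

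If $\varphi$ is periodic and $u$ is a solution in $L^2(\bbR,\bbC^2)$, the Fourier transform of \eqref{e:CH} reads $(2\cos L\xi-D_\varphi(\lambda))\,\widehat u(\xi)=0$. This forces $u=0$.
\end{proof}

\section{Proof of the Main Result for Dirac Operators}\label{s:proof}

\subsection{Reduction to Periodic Data}
The theorem follows from a covering estimate for periodic operators.

\begin{lemma}\label{l:thin}
Let $\varphi$ be periodic and $R,\varepsilon>0$. There are $C>0$ and $q\in(0,1)$ with the following property. For every $N\in\bbN$, there is a periodic $\widetilde\varphi$ with $\|\widetilde\varphi-\varphi\|_\infty<\varepsilon$ such that $\sigma(\Lambda_{\widetilde\varphi})\cap[-R,R]$ is covered by at most $CN$ open intervals of length $2q^N$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t:dirac}]
Let $\calO_n$ be the set of $\varphi\in\LP(\bbR,\bbC)$ such that, for some real $s>n$, the set $\sigma(\Lambda_\varphi)\cap[-n,n]$ is covered by at most $s^2$ open intervals of length $\eop^{-s}$.

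The part of $[-n,n]$ outside such a cover is a compact subset of the resolvent set. It stays in the resolvent set when $\varphi$ is perturbed slightly, because $\|\Lambda_\varphi-\Lambda_\psi\|=\|\varphi-\psi\|_\infty$. Thus $\calO_n$ is open. It is dense by Lemma~\ref{l:thin} with $R=n$: if $\eop^{-s}=2q^N$, then $s$ grows linearly in $N$, so $s>n$ and $CN\le s^2$ for large $N$.

By Baire's theorem and Proposition~\ref{p:noev}, a generic $\varphi$ lies in every $\calO_n$ and has no eigenvalues. Fix such a $\varphi$. Each bounded subset of $\sigma(\Lambda_\varphi)$ is covered by at most $s^2$ intervals of length $\eop^{-s}$, for arbitrarily large $s$. As $s\to\infty$, we have $(\log s^2)/s\to0$, and $s^2\eop^{-ds}\to0$ for every $d>0$. So the lower box-counting dimension, the Hausdorff dimension, and the Lebesgue measure of the spectrum vanish.

A closed null set is nowhere dense and supports no absolutely continuous measure. An isolated point of the spectrum would be an eigenvalue. The remaining assertions follow.
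\end{proof}

\subsection{Proof of Lemma~\ref{l:thin}}
We begin by opening a gap at one energy.

\begin{lemma}\label{l:gap}
Let $\varphi$ be $L$-periodic and $\lambda\in\bbR$. There is an $L$-periodic $\psi$ with $\|\psi-\varphi\|_\infty\le4/L$ and $|D_\psi(\lambda)|>2$.
\end{lemma}

\begin{proof}
If $|D_\varphi(\lambda)|>2$, take $\psi=\varphi$. Otherwise there is a Bloch solution at $\lambda$, and Lemma~\ref{l:twist} with $J=[0,L]$ gives $\mu\in\Pi_L(\varphi)$ with $|\lambda-\mu|\le\pi/L$. Choose a nonzero symmetric $L$-periodic solution $(w,\overline w)^\top$ at $\mu$. Since $w$ has no zeros,
\[
\psi=\varphi+\Bigl(\lambda-\mu-\frac{\iop}{L}\Bigr)\frac{w}{\overline w}
\]
is continuous and $L$-periodic, and $|\psi-\varphi|\le\sqrt{\pi^2+1}/L\le4/L$. By \eqref{e:scalar}, the function $v=\eop^{x/L}w$ satisfies
\[
\iop v'+\psi\overline v=\eop^{x/L}\bigl(\iop w'+\varphi\overline w+(\lambda-\mu)w\bigr)=\lambda v.
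\]
Thus $(v,\overline v)^\top$ is a solution for $\psi$ at $\lambda$, and $v(x+L)=\eop\,v(x)$. Now \eqref{e:CH} gives $D_\psi(\lambda)=\eop+\eop^{-1}>2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:thin}]
Fix a period $L>\max(4/\varepsilon,\pi)$ of $\varphi$. Each set $\{\lambda:|D_\psi(\lambda)|>2\}$ is open. By Lemma~\ref{l:gap} and compactness, there are $L$-periodic functions $\psi_1,\dots,\psi_m$ with $\|\psi_j-\varphi\|_\infty<\varepsilon$, and a number $q\in(0,1)$, such that
\begin{equation}\label{e:q}
\max_{1\le j\le m}|D_{\psi_j}(\lambda)|\ge\frac2q\qquad\text{for all }\lambda\in[-R,R].
\end{equation}

Given $N$, put $P=m(2N+3)L$. Divide $[0,P]$ into $m$ blocks, each made of $2N+3$ cells of length $L$. On the $j$th block, let $\widetilde\varphi=\psi_j$ on the inner $2N+1$ cells. On its two outer cells, let $\widetilde\varphi=\varphi+\eta\,(\psi_j-\varphi)$, where $\eta$ runs linearly from $0$ at the end of the block to $1$ at the inner cells. The $P$-periodic extension of $\widetilde\varphi$ is continuous, and $\|\widetilde\varphi-\varphi\|_\infty<\varepsilon$.

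Let $\lambda\in\sigma(\Lambda_{\widetilde\varphi})\cap[-R,R]$, and let $u$ be a Bloch solution for $\widetilde\varphi$ at $\lambda$ with $\|u\|_{[0,P]}=1$. Use \eqref{e:q} to choose $j$ with $|D_{\psi_j}(\lambda)|\ge2/q$. Let $J$ be the middle cell of the $j$th block, and put $t_n=\|u\|_{J+nL}\le1$ for $|n|\le N$. On the union of these cells, $u$ agrees with a solution for $\psi_j$. Hence \eqref{e:CH}, applied to $\psi_j$, gives
\[
t_n\le\frac q2\,(t_{n-1}+t_{n+1})\le q\max(t_{n-1},t_{n+1}),\qquad|n|<N.
\]
Iterating $N$ times, we obtain $t_0\le q^N$. Lemma~\ref{l:twist}, applied to $\widetilde\varphi$ with the period $P$, now yields
\[
\dist(\lambda,\Pi_P(\widetilde\varphi))\le\frac\pi L\,q^N<q^N.
\]

So $\sigma(\Lambda_{\widetilde\varphi})\cap[-R,R]$ is covered by the open intervals of length $2q^N$ centered at the points of $\Pi_P(\widetilde\varphi)\cap[-R-1,R+1]$. By Lemma~\ref{l:count}, their number is at most
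\[
2+\frac{2P}{\pi}\bigl(R+1+\|\varphi\|_\infty+\varepsilon\bigr)\le CN,
\]
with $C$ independent of $N$.
\end{proof}

This completes the proof of Theorem~\ref{t:dirac}.

\section{The CMV Case}\label{s:cmv}

It is convenient to work with a square root of $\calE_\alpha\oplus\calE_\alpha$; this is a variant of the doubling in \cite{GZ}. For $U_n=(a_n,b_n)^\top$, define $(W_\alpha U)_n=(\hat a_n,\hat b_n)^\top$ by
\[
\begin{bmatrix}\hat b_n\\ \hat a_{n+1}\end{bmatrix}=\Theta(\alpha_n)\begin{bmatrix}a_n\\ b_{n+1}\end{bmatrix},\qquad n\in\bbZ.
\]
The operator $W_\alpha$ is unitary on $\ell^2(\bbZ,\bbC^2)$, and it is norm continuous in $\alpha\in\LP(\bbZ,\bbD)$. Put $(f_n,g_n)=(a_n,b_n)$ for odd $n$ and $(f_n,g_n)=(b_n,a_n)$ for even $n$. In these coordinates $W_\alpha(f,g)=(\calL g,\calM f)$, so
\begin{equation}\label{e:square}
W_\alpha^2\cong\calL\calM\oplus\calM\calL\cong\calE_\alpha\oplus\calE_\alpha.
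\end{equation}

For $\zeta\in\partial\bbD$, the difference equation $W_\alpha U=\zeta U$ is equivalent to
\[
U_{n+1}=\frac1{\rho_n}\begin{bmatrix}\overline\zeta&-\alpha_n\\-\overline{\alpha_n}&\zeta\end{bmatrix}U_n.
\]
These matrices have determinant one and commute with $\#$. Symmetric solutions, discriminants, and Bloch solutions are therefore defined as in Section~\ref{s:prep}. The identity \eqref{e:CH} still holds, and $|D_\alpha(\zeta)|\le2$ still gives a Bloch solution.

If $\alpha$ is $L$-periodic, the Fourier transform decomposes $W_\alpha$ into its actions on the spaces $\{U:U_{n+L}=\eop^{\iop k}U_n\}$. These are unitary $2L\times2L$ matrices depending continuously on $k$, so there is a Bloch solution at every point of $\sigma(W_\alpha)$. Let $\Pi_L(\alpha)$ be the spectrum of the matrix with $k=0$. It has at most $2L$ points.

\begin{lemma}\label{l:twistcmv}
Let $\alpha$ be $L$-periodic, and let $U$ be a Bloch solution at $\zeta$ whose $\ell^2$ norm over a period is one. For nonempty $J\subseteq\{0,\dots,L-1\}$ with $|J|$ elements,
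\[
\dist(\zeta,\Pi_L(\alpha))\le\frac{5}{|J|}\,\|U\|_{\ell^2(J)}.
\]
\end{lemma}

\begin{proof}
Let $h_0=0$, and let $h_{n+1}-h_n$ equal $k/|J|$ for $n\in J+L\bbZ$ and $0$ otherwise. Then $V_n=\eop^{-\iop h_n}U_n$ is $L$-periodic and has norm one over a period. Since $W_\alpha U=\zeta U$, the two entries of $(W_\alpha-\zeta)V$ produced by the block $\Theta(\alpha_n)$ are
\[
\bigl(\eop^{-\iop h_n}-\eop^{-\iop h_{n+1}}\bigr)\left(\Theta(\alpha_n)\begin{bmatrix}a_n\\0\end{bmatrix}-\zeta\begin{bmatrix}b_n\\0\end{bmatrix}\right).
\]
This vector has length at most $\sqrt2\,|h_{n+1}-h_n|\,|U_n|$. Sum the squares over a period, and use the spectral theorem and $\sqrt2\,\pi<5$.
\end{proof}

\begin{lemma}\label{l:gapcmv}
Let $\alpha$ be periodic and $\varepsilon>0$. If $L$ is a sufficiently large period of $\alpha$, then for every $\zeta\in\partial\bbD$ there is an $L$-periodic $\beta$ with $\delta(\alpha,\beta)<\varepsilon$ and $|D_\beta(\zeta)|>2$.
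\end{lemma}

\begin{proof}
The map $F(\gamma)=(1-\gamma)/\sqrt{1-|\gamma|^2}$ is a homeomorphism from $\bbD$ onto $\{\Re c>0\}$. Its inverse is $G(c)=(1-c^2)/(1+|c|^2)$, as one checks by substitution. For a nowhere zero sequence $w$, put $\omega_n=\overline{w_n}/w_n$. Then $(w,\overline w)^\top$ is a solution for $\alpha$ at $\zeta$ exactly when
\begin{equation}\label{e:scalarcmv}
\zeta\,\frac{w_{n+1}}{w_n}=F(\zeta\omega_n\alpha_n)\qquad\text{for all }n.
\end{equation}

We may assume $|D_\alpha(\zeta)|\le2$. Lemma~\ref{l:twistcmv}, with $J$ a whole period, gives $\mu\in\partial\bbD$ with $|\zeta-\mu|\le5/L$ and a nonzero symmetric $L$-periodic solution $(w,\overline w)^\top$ at $\mu$. Set
\[
\kappa=\eop^{1/L}\zeta/\mu,\qquad
\beta_n=\overline{\zeta\omega_n}\;G\bigl(\kappa F(\mu\omega_n\alpha_n)\bigr).
\]
The points $\mu\omega_n\alpha_n$ lie in the fixed compact disk of radius $\|\alpha\|_\infty<1$. Also, $\kappa$ and $\zeta/\mu$ are $1+O(1/L)$, uniformly in $\zeta$. By uniform continuity, for large $L$ the $L$-periodic sequence $\beta$ is well defined and $\delta(\alpha,\beta)<\varepsilon$.

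By \eqref{e:scalarcmv} at $\mu$, the sequence $v_n=\eop^{n/L}w_n$ satisfies
\[
\zeta\,\frac{v_{n+1}}{v_n}=\kappa F(\mu\omega_n\alpha_n)=F(\zeta\omega_n\beta_n).
\]
Since $\overline{v_n}/v_n=\omega_n$, this says that $(v,\overline v)^\top$ is a solution for $\beta$ at $\zeta$. Hence $D_\beta(\zeta)=\eop+\eop^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:cmv}]
Let $\alpha$ be periodic and $\varepsilon>0$. Lemma~\ref{l:gapcmv} and compactness give $L$-periodic sequences $\beta^1,\dots,\beta^m$ within $\varepsilon$ of $\alpha$, and $q\in(0,1)$, such that $\max_j|D_{\beta^j}|\ge2/q$ on $\partial\bbD$. Concatenate $2N+1$ periods of each $\beta^j$ to obtain $\widetilde\alpha$, with period $P=m(2N+1)L$ and $\delta(\alpha,\widetilde\alpha)<\varepsilon$.

Let $\zeta\in\sigma(W_{\widetilde\alpha})$, and choose $j$ with $|D_{\beta^j}(\zeta)|\ge2/q$. As in the proof of Lemma~\ref{l:thin}, the identity \eqref{e:CH} shows that a normalized Bloch solution at $\zeta$ has norm at most $q^N$ on the middle cell of the $j$th block. By Lemma~\ref{l:twistcmv}, $\sigma(W_{\widetilde\alpha})$ lies within $5q^N$ of $\Pi_P(\widetilde\alpha)$, a set of at most $2P=O(N)$ points.

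Consider the set of $\alpha\in\LP(\bbZ,\bbD)$ for which $\sigma(W_\alpha)$ is covered by at most $s^2$ open disks of diameter $\eop^{-s}$ for some $s>n$. We have just shown that it is dense, and it is open by norm continuity. The proof of Proposition~\ref{p:noev} applies to $W_\alpha$, with $\partial\bbD$ in place of $[-n,n]$ and Fourier series in place of the Fourier transform. Thus, for generic $\alpha$, the operator $W_\alpha$ has no eigenvalues and its spectrum has zero lower box-counting dimension.

Both properties pass to $\calE_\alpha$ by \eqref{e:square}, because $W_\alpha^2-\zeta^2=(W_\alpha-\zeta)(W_\alpha+\zeta)$ and squaring is Lipschitz on $\partial\bbD$. The other assertions follow from these two, as in the proof of Theorem~\ref{t:dirac}.
\end{proof}

\end{document}
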